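\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bw}{\bigwedge\nolimits}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ud}{\underline{d}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
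\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\numberwithin{equation}{section}

\title[Powers of Pfaffian and determinantal ideals]{Powers of Pfaffian and Determinantal Ideals in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be the coordinate ring of a space of skew-symmetric or generic matrices over an arbitrary field. We study large powers of ideals of Pfaffians and of minors, and products of such powers. We prove that they have the primary decomposition known from characteristic zero, although small powers need not. We compute their regularity, along with that of large saturated and symbolic powers. We also show that the shape of their Betti tables, and the primes at which their Betti numbers jump, are governed by the sub-maximal Pfaffians or minors of a single square matrix. In particular, these primes form a finite set that does not depend on the size of the original matrix. As an application, large powers of the ideals of $4\times 4$ Pfaffians, $2\times 2$ minors and $3\times 3$ minors have minimal free resolutions over the integers, whereas the ideals themselves in general do not.
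\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, let $X$ be a matrix of indeterminates, and write $S=K[X]$. We consider two cases in parallel:
\begin{itemize}
\item $X$ is skew-symmetric of size $n\times n$, and $\p_t$ is the ideal of $2t\times 2t$ Pfaffians. We set $\eps=2$, $r=\lfloor n/2\rfloor$ and $G=\GL_n$.
\item $X$ is generic of size $m\times n$ with $m\geq n$, and $\p_t$ is the ideal of $t\times t$ minors. We set $\eps=1$, $r=n$ and $G=\GL_m\times \GL_n$.
\end{itemize}
In characteristic zero, the powers of $\p_t$ are described by the representation theory of $G$ \cite{DEP,ADF}. Using Bott's Theorem, Raicu \cite{Rai} and Perlman \cite{Per} computed their Ext modules and the regularity of large powers, and Huang \cite{Hua} described syzygies of invariant ideals in the generic case. In positive characteristic Bott's Theorem fails, and so do many of its consequences: the Hilbert function of $\p_t^d$ and the Betti numbers of $\p_t$ both depend on the characteristic. The goal of this paper is to determine how much of this dependence survives in large powers.

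We work with arbitrary products. Fix $1\leq t_1<\cdots<t_s\leq r$, and for $\ud\in\ZZ_{\geq0}^s$ put
$$
I^{\ud}=\p_{t_1}^{d_1}\cdots\p_{t_s}^{d_s},\qquad \deg\ud=t_1d_1+\cdots+t_sd_s.
$$
We write $\ud\gg0$ to mean that every $d_l$ is sufficiently large. Our first result concerns regularity, and is proved in Section \ref{sec:reg}. We set
$$
e(t)=\eps\left\lfloor (t-1)^2/4\right\rfloor .
$$

\begin{thmA}
Let $K$ be any field. If $t_1<r$, then
$$
\reg\left(I^{\ud}\right)=\deg\ud+e(t_1)\quad\textnormal{for }\ud\gg0.
$$
Moreover, if $2\leq t<r$ and $d\gg0$, then
$$
\reg\left(\p_t^{d}\right)=\reg\left((\p_t^{d})^{\textnormal{sat}}\right)=td+e(t)\quad\textnormal{and}\quad \reg\left(\p_t^{(d)}\right)=td.
$$
\end{thmA}

Thus the linear function provided by \cite{CHT,Kod} is the same in all characteristics. For $t_1<r$, the ideals $I^{\ud}$ with $\ud\gg0$ have linear resolutions exactly when $t_1\leq2$. In characteristic zero, the second assertion of Theorem A is due to Raicu and Perlman, with explicit bounds on $d$. In arbitrary characteristic, the formula for symbolic powers of ideals of minors is proved in \cite[Chapter 10]{BCRV}, and convergence of $\reg(\p_t^{(d)})/d$ is proved in \cite{DMN}. To our knowledge the remaining statements are new in positive characteristic. For the excluded case $t_1=r$, see \cite{ABW81,KU}.

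Before computing regularity, one has to know what the ideals $I^{\ud}$ are. In characteristic zero they are intersections of symbolic powers \cite{DEP,ADF}. For $\p_t^d$ in the generic case this remains true when $\operatorname{char}K>\min(t,n-t)$, but it fails for the square of the ideal of $2\times2$ minors of a $4\times4$ matrix in characteristic two \cite[Section 10]{BV}, \cite{Bru}. We show that for large exponents no restriction is needed.

\begin{thmB}
Let $K$ be any field. For $\ud\gg0$ we have
$$
I^{\ud}=\bigcap_{i=1}^{r}\p_i^{(g_i)},\qquad\textnormal{where } g_i=\sum_{l=1}^s d_l\cdot\max(t_l-i+1,0).
$$
In particular, $I^{\ud}$ is integrally closed and has the same Hilbert function as in characteristic zero.
\end{thmB}

We turn to Betti numbers. Let $P$ be a matrix of indeterminates of the same kind as $X$, of size $\eps t\times\eps t$. Let $T=K[P]$, and let $\fa=\p_{t-1}(P)\subseteq T$ be its sub-maximal ideal (the unit ideal if $t=1$). We write $\mathcal{B}(t)$ for the set of primes $p$ such that some power of $\fa$ has different graded Betti numbers in characteristics $p$ and $0$. This set depends only on $t$ and $\eps$.

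\begin{thmC}
The set $\mathcal{B}(t)$ is finite. If $t_1<r$ and $\ud\gg0$, then $\mathcal{B}(t_1)$ is exactly the set of primes $p$ for which the graded Betti numbers of $I^{\ud}$ in characteristic $p$ differ from those in characteristic zero.
\end{thmC}

The ideal $\p_t$ itself has no minimal free resolution over $\ZZ$ in the generic case when $2\leq t\leq n-3$, by Hashimoto \cite{Has}. The same is true for the $4\times4$ Pfaffians of an $8\times8$ matrix, by Kurano \cite{Kur}. For small $t$, the obstruction disappears in large powers.

\begin{thmD}
Suppose that $t_1<r$, and that either $t_1\leq2$, or $t_1=3$ and $X$ is generic. For $\ud\gg0$, the quotient $\ZZ[X]/I^{\ud}$ has a graded free resolution over $\ZZ[X]$ that specializes to the minimal free resolution over every field.
\end{thmD}

These results come from a local description of the blow-up of $\p_{t_1}\cdots\p_{t_s}$ (Proposition \ref{chart}), which transfers questions about large powers to the square matrix $P$. For Betti tables it gives the following.

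\begin{thmE}
Let $K$ be any field, let $t=t_1<r$, and put $h=\dim S-\dim T$. For $\ud\gg0$ and all $i,u\in\ZZ$, the following are equivalent:
\begin{enumerate}
\item $\Tor_i^S(I^{\ud},K)_{\deg\ud+i+u}\neq0$;
\item $\Tor_{i'}^T(\fa^j,K)_{(t-1)j+i'+u}\neq0$ for some $j\geq0$ and some $i'$ with $i-h\leq i'\leq i$.
\end{enumerate}
\end{thmE}

\noindent The principle that asymptotic regularity can be read from stalks on the blow-up goes back to Eisenbud--Harris, H\`a and Chardin \cite{EH,Ha,Cha}; see \cite{BCH} for Betti tables. Theorem E requires us to understand \emph{all} powers of $\fa$, not only the large ones. We do this using the geometric technique for local cohomology and Ext, as in \cite{RWW,Rai,Per}, with a characteristic-free vanishing statement (Lemma \ref{vanishing}) in place of Bott's Theorem.

Our results have three limitations. The bounds on $\ud$ are not effective. We do not compute the full Ext modules in positive characteristic. Finally, we do not know whether $\mathcal{B}(t)$ is ever nonempty.\\

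\noindent\textbf{Organization.} Section \ref{sec:prelim} fixes notation and recalls standard monomial theory. Section \ref{sec:chart} describes the blow-up and proves Theorems B and E. Section \ref{sec:submax} bounds the regularity of the powers of $\fa$, and Section \ref{sec:reg} deduces Theorem A. Theorems C and D are proved in Section \ref{sec:char}, except for the case of $3\times3$ minors, which is worked out in Section \ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $K$ is a field or $\ZZ$. Skew-symmetric matrices have zeros on the diagonal. To treat our two cases together, by a \defi{$c$-minor} of a skew-symmetric matrix we mean the Pfaffian of a $2c\times2c$ principal submatrix, and by its \defi{rank} we mean half of the usual rank. The only $0$-minor is $1$. We write $M_c\subset S$ for the span of the $c$-minors, and $\Delta_c$ for the top left one.

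If $\delta$ is a product of minors of orders $c_1,\dots,c_k$, we put
$$
\gamma_i(\delta)=\sum_{l=1}^k\max(c_l-i+1,0).
$$
There is a set of products of minors, the \defi{standard monomials}, which contains all minors and is a basis of $S$ for every $K$ \cite{DP}. We will use the following fact over an arbitrary field:
\begin{equation}\label{symbolic}
\parbox{0.85\textwidth}{$\p_i^{(g)}$ contains every product of minors $\delta$ with $\gamma_i(\delta)\geq g$, and it is spanned by the standard monomials with this property.}
\end{equation}
See \cite[Section 10]{BV} for minors, and \cite{DN}, \cite[Section 4]{JMV} for Pfaffians. Let $v_i$ be the order of vanishing along $V(\p_i)$. This is a valuation, $\p_i^{(g)}=\{f\in S\mid v_i(f)\geq g\}$, and $v_i(\delta)=\gamma_i(\delta)$ for products of minors.

For a partition $\lambda$, we write $\lambda^{(1)}=\lambda$ and $\lambda^{(2)}=(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots)$. In characteristic zero, $S$ is the direct sum of one irreducible $G$-module for each partition $\lambda$ with at most $r$ parts. It has highest weight $\lambda^{(\eps)}$ on each factor of $G$, and $\p_i^{(g)}$ is the sum of the summands with $\lambda_i+\cdots+\lambda_r\geq g$ \cite{DEP,ADF}.

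Now let $P$, $T$ and $\fa$ be as in the introduction, and let $\Delta$ be the determinant or Pfaffian of $P$. By Jacobi's identity, the $c$-minors of $P$ divided by $\Delta$ are, up to sign, the $(t-c)$-minors of $P^{-1}$. Hence
$$
E_j:=\Delta^{-j}\fa^j\subset T[1/\Delta]
$$
is the $T$-module generated by the forms of degree $j$ in the entries of $P^{-1}$. We have $E_{j-1}\subseteq E_j$, because
\begin{equation}\label{one}
1=\sum_b P_{1b}\,(P^{-1})_{b1}.
\end{equation}

\begin{lemma}\label{submax}
The ideal $\fa^j$ is spanned by the standard monomials $\delta$ with $\gamma_i(\delta)\geq j(t-i)$ for $i=1,\dots,t$. In particular, its formation commutes with base change from $\ZZ$. If $K$ is a field, then
$$
E_j=\{f\in T[1/\Delta]\mid v_i(f)\geq-j\textnormal{ for }i=1,\dots,t\}.
$$
\end{lemma}

\begin{proof}
We may assume $j\geq1$. Let $\delta=\delta_1\cdots\delta_k$ be a product of minors of orders $c_1\geq\cdots\geq c_k$ satisfying the inequalities. After inserting $0$-minors, we have $k\geq j$. We claim that $c_1+\cdots+c_j\geq j(t-1)$. This is clear if $c_j=t$. Otherwise, the inequality for $i=c_j+1$ reads $\sum_{l\leq j}(c_l-c_j)\geq j(t-c_j-1)$, which is the claim. By Jacobi's identity, $\delta_1\cdots\delta_j/\Delta^j$ is a form of degree at most $j$ in the entries of $P^{-1}$. Thus $\delta\in\fa^j$.

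Conversely, over a field $\fa^j$ lies in $\bigcap_i\p_i^{(j(t-i))}$, so (\ref{symbolic}) applies. Over $\ZZ$, expansions in standard monomials may be computed over $\mathbb{Q}$. The last assertion follows, since $v_i(\Delta)=t-i+1$ and since $v_t(f)\geq-j$ forces $\Delta^jf\in T$.
\end{proof}

Finally, let $C=\Sym(M_{t_1})\otimes\cdots\otimes\Sym(M_{t_s})$, with its $\ZZ^s$-grading. It is the coordinate ring of a product of projective spaces $\mathbb{P}$. Let $U\subset\mathbb{P}$ be the affine open set where $\Delta_{t_1},\dots,\Delta_{t_s}$ are all nonzero. For a graded $C$-module $H$, let $H(U)$ denote the degree zero part of the localization of $H$ at these elements.

\begin{lemma}\label{cover}
If $K$ is an algebraically closed field, then the $G$-translates of $U$ cover $\mathbb{P}$. Consequently, if $K$ is any field and $H$ is a finitely generated graded $G$-equivariant $C$-module, then for $\ud\gg0$ we have $H_{\ud}\neq0$ if and only if $H(U)\neq0$.
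\end{lemma}

\begin{proof}
The orbit of $\Delta_c$ spans $M_c$. So for a point $y\in\mathbb{P}$, each condition $\Delta_{t_l}(gy)\neq0$ defines a nonempty open subset of the irreducible variety $G$, and these subsets meet. For the second assertion we may extend scalars. The sheaf $\widetilde{H}$ has $G$-stable support, so it vanishes if and only if $H(U)=0$. For $\ud\gg0$, the sheaf $\widetilde{H}(\ud)$ is globally generated and its space of sections is $H_{\ud}$.
\end{proof}

\section{The Blow-up and the Reduction to Square Matrices}\label{sec:chart}

Set $t=t_1$ and $\Delta^{\ud}=\prod_l\Delta_{t_l}^{d_l}$. The Rees algebra $\mathbf{R}=\bigoplus_{\ud}I^{\ud}$ is a quotient of $S\otimes C$. Our aim is to describe the ring
$$
B=\mathbf{R}(U)=\bigcup_{\ud}I^{\ud}/\Delta^{\ud}=S\left[M_{t_1}/\Delta_{t_1},\dots,M_{t_s}/\Delta_{t_s}\right],
$$
which we grade by the degree of rational functions.

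\subsection{A chart of the blow-up}
We identify $P$ with the top left $\eps t\times\eps t$ block of $X$, so that $\Delta=\Delta_t$. We write
\begin{equation}\label{block}
X=L\begin{pmatrix}P&0\\0&X'\end{pmatrix}L',\qquad L=\begin{pmatrix}1&0\\Y&1\end{pmatrix},\qquad L'=\begin{pmatrix}1&Y'\\0&1\end{pmatrix}.
\end{equation}
In the skew-symmetric case, $Y'$ is the transpose of $Y$ and $X'$ is skew-symmetric. Let $K[Y]$ be the polynomial ring generated by the entries of $Y$ and $Y'$, which have degree zero, and let $S'=K[X']$. Then $S\subseteq K[Y]\otimes T\otimes S'$, with equality after inverting $\Delta$. We have $S'=K$ if and only if $t=r$.

We use three classical facts, namely Cramer's rule, the Schur complement formula and the Cauchy--Binet formula, together with their Pfaffian versions:
\begin{enumerate}
\item[(a)] the entries of $\Delta Y$ and $\Delta Y'$ are, up to sign, $t$-minors of $X$;
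\item[(b)] if $\delta'$ is a $c$-minor of $X'$, then $\Delta\delta'$ is a $(t+c)$-minor of $X$, and $\Delta\cdot\Delta_c(X')=\Delta_{t+c}$;
\item[(c)] every $c$-minor of $X$ is a $K[Y]$-linear combination of products $\delta\delta'$, where $\delta$ is a $b$-minor of $P$ and $\delta'$ is a $(c-b)$-minor of $X'$, for some $0\leq b\leq t$.
\end{enumerate}
Let $B'$ be the analogue of $B$ for the matrix $X'$ and the orders $t_2-t,\dots,t_s-t$, with $B'=S'$ if $s=1$. Its graded pieces satisfy $B'_j=B'_0\cdot S'_j$.

\begin{proposition}\label{chart}
We have $B=K[Y]\otimes\bigoplus_{j\geq0}E_j\otimes B'_j$.
\end{proposition}

\begin{proof}
The right hand side is a ring $\widetilde{B}$. It contains $S$, since $1\in E_1$. In the notation of (c) with $c=t_l$, we have
$$
\frac{\delta\delta'}{\Delta_{t_l}}=\frac{\delta}{\Delta}\cdot\frac{\delta'}{\Delta_{t_l-t}(X')}\in E_{t-b}\otimes B'_{t-b},
$$
by Jacobi's identity and because $\delta'\in\p_{t_l-t}(X')$. Thus $B\subseteq\widetilde{B}$.

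The ring $\widetilde{B}$ is generated by $K[Y]$, $T$, $B'_0$, and the products of an entry of $P^{-1}$ with an entry of $X'$. The first three lie in $B$ by (a) and (b). Therefore $L$ and $L'$ are invertible over $B$, and the $t$-minors of $\diag(P,X')$ lie in $\p_tB=\Delta B$. Among these minors are the products of a $(t-1)$-minor of $P$ with an entry of $X'$. Dividing them by $\Delta$ gives the remaining generators.
\end{proof}

Over a field, let $J^{\ud}$ be the intersection of symbolic powers in Theorem B. Note that $g_i=\gamma_i(\Delta^{\ud})$, and that $I^{\ud}\subseteq J^{\ud}$.

\begin{lemma}\label{JinB}
If $K$ is a field, then $J^{\ud}\subseteq\Delta^{\ud}B$ for all $\ud$.
\end{lemma}

\begin{proof}
We use induction on $s$. Let $J'\subseteq S'$ and $\Delta'$ be the analogues of $J^{\ud}$ and $\Delta^{\ud}$ for $X'$ and the exponents $(d_2,\dots,d_s)$, with $J'=S'$ and $\Delta'=1$ if $s=1$. Put $D=d_1+\cdots+d_s$, so that $\Delta^{\ud}=\Delta^D\Delta'$.

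Given $f\in J^{\ud}$, expand it in monomials of $K[Y]$. Let $f_w\in T\otimes S'_w$ be the part of one of the coefficients that has degree $w$ in $X'$. For a product $\delta\delta'$ as in (c), we have
\begin{align*}
\gamma_{i-t}(\delta')&\geq\max(c-i+1,0)&&\textnormal{for }i>t,\\
\gamma_i(\delta)+\deg\delta'&\geq\max(c-i+1,0)&&\textnormal{for }i\leq t.
\end{align*}
By (\ref{symbolic}), the first inequalities give $f_w\in T\otimes J'$, and the second give
$$
f_w\in\p_i(P)^{(g_i-w)}\otimes S'\quad\textnormal{for }i\leq t.
$$
If $f_w\neq0$, then $j=w-\deg\Delta'$ is non-negative, and $J'_w/\Delta'\subseteq B'_j$ by induction. For $i\leq t$ we have $g_i-w=v_i(\Delta^D)-j$. Lemma \ref{submax} now shows that $f_w/\Delta^{\ud}\in E_j\otimes B'_j$, and we conclude by Proposition \ref{chart}.
\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume that $K$ is algebraically closed. Let $\Gamma\subseteq\Spec S\times\mathbb{P}$ be the integral scheme defined by $\mathbf{R}$. An element of $J^{\ud}$ is a rational section of $\cO_\Gamma(\ud)$, and by Lemma \ref{JinB} it is regular over $U$. As $J^{\ud}$ is $G$-stable, Lemma \ref{cover} gives $J^{\ud}\subseteq H^0(\Gamma,\cO_\Gamma(\ud))$. By Serre's theorem, the latter module equals $I^{\ud}$ for $\ud\gg0$. Finally, $J^{\ud}$ is an intersection of valuation ideals, and by (\ref{symbolic}) its Hilbert function does not depend on $K$.
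\end{proof}

\subsection{Koszul homology}
Recall that $h=\dim S-\dim T$ is the number of variables of $S$ outside $P$.

\begin{lemma}\label{koszul}
Let $\Lambda$ be a graded subring of a localization of $S$ that contains $K[Y]$, $T$, and all products of an entry of $P^{-1}$ with an entry of $X'$. Then there is a graded isomorphism
$$
\Tor^S_i(\Lambda,K)\cong\bigoplus_{l=0}^{h}\Tor^T_{i-l}(\Lambda,K)\otimes\bw^l\left(K(-1)^h\right).
$$
\end{lemma}

\begin{proof}
Up to isomorphism, the Koszul complex on a list of elements of $\Lambda_1$ is unchanged by invertible $\Lambda_0$-linear substitutions. By (\ref{block}), one such substitution takes the entries of $X$ to those of $\diag(P,X')$. Multiplying (\ref{one}) by an entry of $X'$ expresses that entry as a $\Lambda_0$-linear combination of the entries of $P$. So a second substitution leaves the variables of $T$ together with $h$ zeros.
\end{proof}

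\begin{proof}[Proof of Theorem E]
The Koszul homology of $\mathbf{R}$ on the variables of $S$ is a finitely generated $C$-module. It is the direct sum of the equivariant $C$-modules
\begin{equation}\label{Hiu}
H_{i,u}=\bigoplus_{\ud}\Tor_i^S(I^{\ud},K)_{\deg\ud+i+u},
\end{equation}
so only finitely many of these are nonzero. Since localization is exact, $H_{i,u}(U)=\Tor_i^S(B,K)_{i+u}$. Proposition \ref{chart} and Lemma \ref{koszul} give
\begin{equation}\label{local}
H_{i,u}(U)\cong\bigoplus_{j\geq0}\ \bigoplus_{i'=i-h}^{i}\Tor^T_{i'}(\fa^j,K)_{(t-1)j+i'+u}\otimes B'_j\otimes K[Y]\otimes\bw^{i-i'}K^h.
\end{equation}
As $t<r$, every $B'_j$ is nonzero. The theorem now follows from Lemma \ref{cover}.
\end{proof}

Formula (\ref{local}) is also valid over $\ZZ$, since $B'_j$ is torsion-free and hence flat.

\section{Regularity of Powers of Sub-maximal Ideals}\label{sec:submax}

In this section $K$ is a field, which we may assume to be algebraically closed. We prove the following.

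\begin{theorem}\label{submaxreg}
For all $j\geq0$ we have $\reg(\fa^j)\leq(t-1)j+e(t)$, and equality holds for some $j$.
\end{theorem}

\subsection{A vanishing statement}
We write $S_\lambda$ for the Schur functor of highest weight $\lambda$, so that $S_{(d)}=\Sym^d$. Consider the Grassmannian of rank $a$ quotients of a vector space $V$ of dimension $a+b$. It carries the tautological sequence $0\to\cR\to V\otimes\cO\to\cQ\to0$, and $\cO(1)=\det\cQ\cong\det\cR^*$. The following hold in every characteristic.
\begin{enumerate}
\item[(S1)] $\Sym^g(F\otimes F')$ has a natural filtration with factors $S_\gamma F\otimes S_\gamma F'$, and $\Sym^g(\bw^2F)$ has one with factors $S_{\gamma^{(2)}}F$. Here $\gamma$ runs once over the partitions of $g$ \cite{ABW82,Bof}.
\item[(S2)] $S_\beta F\otimes S_\nu F$ has a $\GL(F)$-stable filtration whose factors are Schur functors of $F$ \cite[II.4.21]{Jan}.
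\item[(S3)] The dual of the Schur complex of $\cR\to V\otimes\cO$ is a right resolution of $(S_\gamma\cQ)^*$. Its $i$-th term is filtered by direct sums of bundles $S_{\nu'}\cR^*$, where $\nu\subseteq\gamma$, $|\nu|=i$, and $\nu'$ is the conjugate partition \cite[Section V.1]{ABW82}.
\item[(S4)] For partitions $\alpha$ and $\beta$, the bundle $S_\alpha\cQ\otimes S_\beta\cR^*$ has no higher cohomology. Its space of sections has the dimension given by Weyl's formula for the weight $(\alpha_1,\dots,\alpha_a,-\beta_b,\dots,-\beta_1)$. This is Kempf's vanishing theorem \cite[II.4.5]{Jan}.
\end{enumerate}

\begin{lemma}\label{vanishing}
Let $a,b\geq1$, let $\gamma$ and $\beta$ be partitions with at most $a$ and $b$ parts respectively, and let $0\leq w\leq a$. Then
$$
H^q\left((S_\gamma\cQ)^*\otimes S_\beta\cR^*(-w)\right)=0\quad\textnormal{for }q>\sum_{l}\min(\gamma_l,b).
$$
\end{lemma}

\begin{proof}
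Suppose first that $\gamma=0$. If $w\leq\beta_b$, then the bundle is $S_{\beta-(w^b)}\cR^*$, and (S4) applies. Otherwise, we compute its cohomology as that of the line bundle of weight $((-w)^a,-\beta_b,\dots,-\beta_1)$ on the variety of flags of quotients of ranks $a,a+1,\dots,a+b-1$. Forgetting the quotient of rank $a$ is a $\mathbb{P}^a$-bundle, and the line bundle has degree $\beta_b-w$ on the fibers. Since $-a\leq\beta_b-w\leq-1$, all cohomology vanishes.

In general, tensor the resolution (S3) with $S_\beta\cR^*(-w)$. By (S2) and the first case, its terms have no higher cohomology. Since $S_{\nu'}\cR^*=0$ unless $\nu_1\leq b$, its length is at most $\sum_l\min(\gamma_l,b)$.
\end{proof}

\subsection{Degeneration to circular complexes}
Let $\theta$ be a new variable, and set
$$
F=\bigoplus_{j\geq0}F_j,\qquad F_j=\theta^jE_j,\qquad A=F/\theta F=\bigoplus_{j\geq0}A_j.
$$
The ring $F$ is generated by the entries of $P$ and of $\Xi=\theta P^{-1}$. We grade it by giving $P$ degree $1$ and $\Xi$ degree $0$. Then $\theta$ has degree $1$, and $F_j\cong\fa^j((t-1)j)$ as graded $T$-modules.

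By (\ref{one}) we have $\theta=\sum_bP_{1b}\Xi_{b1}$. Each $\Xi_{b1}\colon F_{j-1}\to F_j$ is $T$-linear, so $\theta\colon F_{j-1}(-1)\to F_j$ induces zero on $\Tor^T_\bullet(-,K)$. This yields exact sequences
\begin{equation}\label{torseq}
0\longrightarrow\Tor_i^T(F_j,K)\longrightarrow\Tor_i^T(A_j,K)\longrightarrow\Tor_{i-1}^T(F_{j-1},K)(-1)\longrightarrow0.
\end{equation}
It is therefore enough to bound the regularity of the modules $A_j$.

The ring $A$ is reduced. Indeed, $A_0=T$ is a domain. If $j\geq1$ and $f\in E_j\setminus E_{j-1}$, then $v_i(f)=-j$ for some $i$ by Lemma \ref{submax}, so $f^l\notin E_{lj-1}$ for all $l\geq1$. For $0\leq c\leq t$, let
$$
Z_c=\{(P,\Xi)\mid P\Xi=\Xi P=0,\ \rk P\leq t-c,\ \rk\Xi\leq c\}.
$$
Then $\Spec A\subseteq Z_0\cup\cdots\cup Z_t$. In the generic case this union is the variety of circular complexes, studied by Strickland \cite{Str}.

Each $Z_c$ is the image of a vector bundle $\widetilde{Z}_c$ over a projective variety $\GG$. Put $k=t-c$.
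\begin{itemize}
\item In the skew-symmetric case, $\GG$ is the Grassmannian with $(a,b)=(2k,2c)$. We set $\eta=\bw^2\cQ$, $\zeta=\bw^2\cR^*$ and $\mathcal{L}=\det\cR^*$.
\item In the generic case, $\GG$ is the product of two Grassmannians with $(a,b)=(k,c)$. We set $\eta=\cQ\boxtimes\cQ$, $\zeta=\cR^*\boxtimes\cR^*$ and $\mathcal{L}=\det\cR^*\boxtimes\det\cR^*$.
\end{itemize}
Then $\widetilde{Z}_c$ is the total space of $\eta^*\oplus\zeta^*$, with $P\in\eta^*$ and $\Xi\in\zeta^*$. It maps onto $Z_c$, because one may choose the fiber of $\cR$ between the image of $\Xi$ and the kernel of $P$.

In particular, $Z_c$ is the closure of the orbit of $(\diag(\Omega_k,0),\diag(0,\Omega_c^{-1}))$ under changes of basis, where $\Omega_l$ is the identity or the standard symplectic matrix of size $\eps l$. This point is the limit as $\theta\to0$ of the points $(\diag(\Omega_k,\theta\Omega_c),\diag(\theta\Omega_k^{-1},\Omega_c^{-1}))$ of $\Spec F$. Hence $\Spec A=Z_0\cup\cdots\cup Z_t$.

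\begin{lemma}\label{filtration}
The graded $T$-module $A_j$ has a filtration with factors
$$
N_{c,j}=H^0\left(\GG,\ \Sym(\eta)\otimes\Sym^{j-c}(\zeta)\otimes\mathcal{L}\right),\qquad0\leq c\leq\min(t,j),
$$
and these sheaves have no higher cohomology.
\end{lemma}

\begin{proof}
Let $\fq_c\subseteq A$ be the ideal of $Z_0\cup\cdots\cup Z_{c-1}$, so that $\fq_0=A$ and $\fq_{t+1}=0$. Pulling back embeds $\fq_c/\fq_{c+1}$ in the ring of functions on $\widetilde{Z}_c$. For $c\geq1$, the locus in $\widetilde{Z}_c$ where $\rk\Xi<c$ maps into $Z_{c-1}$. This locus is the reduced divisor defined by the determinant or Pfaffian $\mathcal{L}\to\Sym^c\zeta$. We thus obtain inclusions
\begin{equation}\label{incl}
(\fq_c/\fq_{c+1})_j\subseteq N_{c,j}\quad\textnormal{for }0\leq c\leq t.
\end{equation}

By (S1) and (S4), the sheaves in question have no higher cohomology. Moreover, $N_{c,j}$ has the Hilbert function of the sum of the characteristic zero irreducibles indexed by the dominant weights
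$$
\lambda=(\alpha_1,\dots,\alpha_k,-1-\beta_c,\dots,-1-\beta_1)\in\ZZ^t,\qquad|\beta|=j-c,
$$
placed in degree $|\alpha|=|\lambda|+j$. As $c$ varies, we obtain exactly once each dominant weight whose negative entries sum to $-j$.

On the other hand, Lemma \ref{submax} allows us to compute the Hilbert function of $A_j$ in characteristic zero. There $T[1/\Delta]$ has one irreducible summand for each dominant $\lambda\in\ZZ^t$. This summand lies in $E_j$ if and only if $\lambda_i+\cdots+\lambda_t\geq-j$ for all $i$, that is, if and only if the negative entries of $\lambda$ sum to at least $-j$. So $A_j$ and $\bigoplus_cN_{c,j}$ have the same Hilbert function, and the inclusions (\ref{incl}) are equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{submaxreg}]
The preimage of the origin under the map from the total space of $\eta^*$ to $\Spec T$ is the zero section. The local cohomology of $\Sym(\eta)$ along the zero section is concentrated in cohomological degree $\rk\eta$. There it equals $\bigoplus_{g\geq0}\det\eta^*\otimes(\Sym^g\eta)^*$, with the $g$-th summand in degree $-\rk\eta-g$. By the vanishing in Lemma \ref{filtration}, this computes the local cohomology of $N_{c,j}$ at the origin, and we get
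\begin{equation}\label{regN}
\reg N_{c,j}=\max\left\{q-g\ \middle|\ H^q\left(\GG,\det\eta^*\otimes(\Sym^g\eta)^*\otimes\Sym^{j-c}(\zeta)\otimes\mathcal{L}\right)\neq0\right\}.
\end{equation}
If $k=0$ or $c=0$, then $\GG$ is a point and $q-g\leq0$. So assume that $k,c\geq1$.

We have $\det\eta\cong\cO(2k-1)$ in the skew-symmetric case, and $\det\eta\cong\cO(k)\boxtimes\cO(k)$ in the generic case. By (S1), the bundle in (\ref{regN}) is filtered by bundles $\mathcal{F}$ in the first case, and $\mathcal{F}\boxtimes\mathcal{F}$ in the second, where
\begin{equation}\label{Fbundle}
\mathcal{F}=\left(S_{\gamma^{(\eps)}}\cQ\right)^*\otimes S_{\beta^{(\eps)}}\cR^*\otimes\cO(\eps-\eps k).
\end{equation}
Here $\gamma$ is a partition of $g$ with at most $k$ parts, and $\beta$ is a partition of $j-c$ with at most $c$ parts.

Let $z=\min(\gamma_k,\eps)$. We may replace $\gamma$ by $\gamma-(z^k)$ at the cost of a twist by $\cO(-z)$. Since $\eps k-\eps+z\leq\eps k=a$, Lemma \ref{vanishing} applies. Together with the K\"unneth formula in the generic case, it shows that cohomology in degree $q$ can occur only if
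$$
\frac q2\leq\sum_{l=1}^k\min(\gamma_l-z,\ \eps c).
$$
In particular $q/2\leq g-kz$, so $q-g\leq q/2-kz$. If $z<\eps$, then $\gamma_k-z=0$, and hence $q-g\leq\eps(k-1)c$. If $z=\eps$, then $q-g\leq\eps kc-\eps k=\eps k(c-1)$. Each bound is $\eps$ times a product of two integers with sum $t-1$, so it is at most $e(t)$. By Lemma \ref{filtration} and (\ref{torseq}),
$$
\reg(\fa^j)-(t-1)j=\reg F_j\leq\reg A_j\leq e(t).
$$

It remains to see that equality occurs, which is clear for $t=1$. Let $t\geq2$, and choose a matrix $X$ with $r>t$. In characteristic zero, $\reg(\p_t^d)=td+e(t)$ for $d\gg0$, by \cite{Rai} and \cite[Theorem A]{Per}. By Theorem E, equality then holds for some $j$ in characteristic zero. Since $\fa^j$ commutes with base change from $\ZZ$, its Betti numbers can only increase in positive characteristic.
\end{proof}

\section{Regularity of Large Powers}\label{sec:reg}

Theorem E and Theorem \ref{submaxreg} give the first assertion of Theorem A, and in particular the formula for $\reg(\p_t^d)$. We now treat symbolic powers by the same method, with $s=1$.

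\begin{proposition}\label{symbreg}
Let $K$ be a field and $2\leq t<r$. Then $\reg(\p_t^{(d)})=td$ for $d\gg0$.
\end{proposition}

\begin{proof}
By (\ref{symbolic}), the algebra $\bigoplus_d\p_t^{(d)}$ is generated over $S$ by the spaces $M_c\subset\p_t^{(c-t+1)}$ with $c\geq t$. Define $H_{i,u}$ as in (\ref{Hiu}), with $\p_t^{(d)}$ in place of $I^{\ud}$. The sum of these spaces is a finitely generated module over $\bigotimes_{c\geq t}\Sym(M_c)$. Multiplication by $M_c$ lowers $u$ by $(t-1)(c-t)$, which is positive for $c>t$. Hence each $H_{i,u}$ is finitely generated over $C=\Sym(M_t)$, and only finitely many of those with $u\geq0$ are nonzero.

We have $H_{i,u}(U)=\Tor_i^S(\Lambda,K)_{i+u}$, where $\Lambda$ is the $S$-algebra generated by the spaces $M_c/\Delta^{c-t+1}$ with $c\geq t$. We claim that
$$
\Lambda=K[Y]\otimes T\otimes K[X'/\Delta].
$$
The inclusion $\supseteq$ follows from (a) and (b) of Section \ref{sec:chart}. For the other one, note that the right hand side contains $S$. In it, a product $\delta\delta'$ as in (c) is divisible by $\Delta^{c-b}$, and by $\Delta^{c-t+1}$ if $b=t$. So it is divisible by $\Delta^{c-t+1}$ in all cases, proving the claim.

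The entries of $X'/\Delta$ have degree $1-t<0$. Thus $\Lambda$ is a free $T$-module, with a basis in degrees at most $0$ that includes $1$. Lemma \ref{koszul} applies to $\Lambda$, and shows that $H_{i,u}(U)=0$ for $u>0$ while $H_{0,0}(U)\neq0$. We conclude by Lemma \ref{cover}.
\end{proof}

\begin{proof}[End of the proof of Theorem A]
Let $d\gg0$. By Theorem B,
$$
(\p_t^d)^{\textnormal{sat}}=\bigcap_{i=2}^t\p_i^{((t-i+1)d)},
$$
and $\p_t^d$ is the part of this ideal in degrees at least $td$. Therefore
$$
\reg(\p_t^d)=\max\left(td,\ \reg\left((\p_t^d)^{\textnormal{sat}}\right)\right).
$$
If $t\geq3$, then $e(t)>0$ and the two regularities agree. If $t=2$, then the saturation is $\p_2^{(d)}$, and Proposition \ref{symbreg} applies.
\end{proof}

\section{Betti Numbers and the Characteristic}\label{sec:char}

In this section all rings and ideals are defined over $\ZZ$, unless a field is indicated. Let $N$ be a finitely generated graded module over a polynomial ring over $\ZZ$, and suppose that $N$ is torsion-free as a group. By the universal coefficient theorem, $N\otimes\mathbb{F}_p$ and $N\otimes\mathbb{Q}$ have the same graded Betti numbers if and only if $\Tor_\bullet(N,\ZZ)$ has no $p$-torsion.

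\begin{proof}[Proof of Theorem C]
By Lemma \ref{submax}, we have $p\in\mathcal{B}(t)$ if and only if
$$
\bigoplus_{j\geq0}\Tor^T_\bullet(\fa^j,\ZZ)
$$
has $p$-torsion. This is the Koszul homology of the Rees algebra of $\fa$, so it is a finitely generated module over a polynomial ring over $\ZZ$. It has finitely many associated primes, and therefore $\mathcal{B}(t)$ is finite.

Now let $t=t_1<r$, and fix a prime $p$. The surjection from $I^{\ud}\otimes\mathbb{F}_p$ to the corresponding ideal of $\mathbb{F}_p[X]$ is an isomorphism for $\ud\gg0$, because the Hilbert functions agree by Theorem B. Equivalently, $S/I^{\ud}$ has no $p$-torsion for $\ud\gg0$.

Let $H=\bigoplus_{i,u}H_{i,u}$ be as in (\ref{Hiu}). The submodule $H[p]$ of elements killed by $p$ is a finitely generated equivariant module over $C\otimes\mathbb{F}_p$, and $H[p](U)=H(U)[p]$. In (\ref{local}), each $B'_j$ is nonzero and torsion-free. It satisfies $B'_j\neq pB'_j$, because it lies in a localization of $\ZZ[X']$ at a primitive polynomial. Hence $H(U)[p]\neq0$ if and only if $p\in\mathcal{B}(t)$. By Lemma \ref{cover}, for $\ud\gg0$ the group $\Tor^S_\bullet(I^{\ud},\ZZ)$ has $p$-torsion if and only if $p\in\mathcal{B}(t)$. This proves the assertion for the prime $p$.

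Finally, we check that the bound on $\ud$ may be chosen independently of $p$. All but finitely many primes are nonzerodivisors on $H$ and on the rings $\mathbf{R}/\p_{t_l}\mathbf{R}$. Such a prime is not in $\mathcal{B}(t)$, and for every $\ud$ it is a nonzerodivisor on $S/I^{\ud}$ and on $\Tor_\bullet^S(I^{\ud},\ZZ)$. So it imposes no condition on $\ud$.
\end{proof}

\begin{proof}[Proof of Theorem D]
If $t=1$, then $\fa$ is the unit ideal. If $t=2$, then $\fa$ is generated by the variables, and its powers have linear resolutions over every field. In both cases $\mathcal{B}(t)=\emptyset$. For $3\times3$ minors, the same conclusion is proved in Section \ref{sec:example}.

By the proof of Theorem C, for $\ud\gg0$ the groups $S/I^{\ud}$ and $\Tor^S_\bullet(S/I^{\ud},\ZZ)$ are torsion-free. We now construct a resolution step by step. If $\Tor_\bullet^S(N,\ZZ)$ is free, then a lift of a homogeneous basis of $N\otimes_S\ZZ$ defines a surjection from a free $S$-module onto $N$. Its kernel $N'$ lies in the product of the free module with the ideal of the variables, and $\Tor_i^S(N',\ZZ)\cong\Tor_{i+1}^S(N,\ZZ)$. Iterating, we get a resolution of $S/I^{\ud}$ whose differentials have entries in the ideal of the variables. It remains exact over every field, because $S/I^{\ud}$ is flat over $\ZZ$.
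\end{proof}

\section{Example: powers of the ideal of $3\times3$ minors}\label{sec:example}

Let $X$ be generic with $m\geq n\geq4$, and let $t=3$. Then $\fa$ is the ideal of $2\times2$ minors of a $3\times3$ matrix. We determine the resolutions of its powers well enough to see that $\mathcal{B}(3)=\emptyset$, and then describe the Betti table of $\p_3^d$.

Over every field, $\fa$ is resolved by the Gulliksen--Neg\aa rd complex \cite{GN}:
\begin{equation}\label{GN}
0\longrightarrow T(-6)\longrightarrow T(-4)^9\longrightarrow T(-3)^{16}\longrightarrow T(-2)^9\longrightarrow\fa\longrightarrow0.
\end{equation}
We claim that $\fa^j$ has a linear resolution over every field when $j\geq2$. By (\ref{torseq}), it suffices to show that $\reg N_{c,j}\leq0$ for $j\geq3$. This is clear for $c=3$, and $N_{0,j}=0$. For $c=1,2$, the variety $\GG$ is $\mathbb{P}^2\times\mathbb{P}^2$. By (\ref{regN}), we must show for the bundles (\ref{Fbundle}) that
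$$
H^q(\mathbb{P}^2,\mathcal{F})\neq0\implies2q\leq|\gamma|.
$$

\textbf{Case 1:} $c=1$. Here $\cR^*=\cO(1)$ and $\mathcal{F}=(S_\gamma\cQ)^*(j-2)$. With $l=\gamma_1-\gamma_2$, we have $S_\gamma\cQ=(\Sym^l\cQ)(\gamma_2)$ and an exact sequence
$$
0\longrightarrow(\Sym^l\cQ)^*\longrightarrow(\Sym^lV)^*\otimes\cO\longrightarrow(\Sym^{l-1}V)^*\otimes\cO(1)\longrightarrow0.
$$
So $H^2(\mathcal{F})\neq0$ forces $j-2-\gamma_2\leq-3$, and then $|\gamma|\geq4$. If $|\gamma|\leq1$, then $\mathcal{F}$ is $\cO(j-2)$ or $\Omega^1_{\mathbb{P}^2}(j-1)$, and $H^1(\mathcal{F})=0$.

\textbf{Case 2:} $c=2$. Here $\cQ=\cO(1)$ and $\mathcal{F}=S_\beta\cR^*(-g)$, where $g=|\gamma|$ and $|\beta|=j-2>0$. Lemma \ref{vanishing}, applied as in the proof of Theorem \ref{submaxreg}, gives $q\leq\max(g-1,0)$. The only case to exclude is therefore $q=2$ and $g=3$. By Serre duality, $H^2(\mathcal{F})$ is then dual to $H^0((S_\beta\cR^*)^*)$, which is contained in $H^0(\cR^{\otimes|\beta|})$. A section of $\cR^{\otimes|\beta|}$ is a tensor lying in $R^{\otimes|\beta|}$ for every hyperplane $R\subset V$, so it is zero.

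This proves the claim. The Betti numbers of a linear resolution are determined by the Hilbert function, which for $\fa^j$ is independent of $K$ by Lemma \ref{submax}. Hence $\mathcal{B}(3)=\emptyset$, completing the proof of Theorem D.

The only non-linear syzygy among the powers of $\fa$ is the last one in (\ref{GN}), which has $j=1$, $i'=3$ and $u=1$ in the notation of Theorem E. Since $h=mn-9$, we conclude that for $d\gg0$ the Betti table of $\p_3^d$ has exactly two rows, with
$$
\Tor_i^S(\p_3^d,K)_{3d+i+1}\neq0\iff3\leq i\leq mn-6,
$$
and that all of its entries are independent of the field.

\end{document}
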